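\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\newcommand{\N}{\mathcal N}
\newcommand{\Sob}{\mathcal S}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonvanishing of triple products]{Nonvanishing of triple product $L$-functions in the level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ and $h$ be fixed holomorphic newforms, with $g$ of weight at least two and without complex multiplication. We show that for every large prime $q$ there are $\gg\sqrt q$ newforms $f$, of a given sufficiently large weight and of level $q$ up to a bounded factor, with $L(\frac12,f\times g\times h)\neq0$. The first moment and the known subconvexity bounds give the exponent $25/192$, and a Weyl bound would give $1/3$. We count linearly independent Hecke translates of $g(z)h(qz)$, and we use no upper bound for any central value. Versions for the full spectrum cover every pair of cusp forms with inverse characters.
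\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a large prime. Fix Hecke cusp forms $g$ and $h$ of weights $\kappa$ and $\mu$ on $\SL_2(\Z)$, and an even integer $k\geq\kappa+\mu$. We prove that
\begin{equation}\label{eq:intro}
	\#\left\{f \text{ of weight $k$ and level } q : L(\tfrac12,f\times g\times h)\neq0\right\}\gg \sqrt q .
\end{equation}
Here $f$ runs over newforms, of which there are about $q$, and the $L$-function has degree $8$ and conductor $q^4$. Theorem~\ref{thm:main} below gives the precise statement, in which $g$ and $h$ may have level and character, and may be Maass forms.

The question comes from the level reciprocity formulas of Andersen and K\i ral \cite{AK} and of Blomer and Khan \cite{BK}. For triple products such a formula was found by Zacharias \cite{Za1,Za2}, following Venkatesh \cite{Ve} and Michel and Venkatesh \cite{MV}. Roughly, it reads
\begin{equation}\label{eq:recip}
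	\sum_{f\text{ level }q}\lambda_f(p)L(\tfrac12,f\times g\times h)\leadsto
	\sum_{f\text{ level }p}\lambda_f(q)\sqrt{L(\tfrac12,f\times g\times g)L(\tfrac12,f\times h\times h)}.
\end{equation}
When $h$ is an Eisenstein series the left side is the twisted second moment of $L(\frac12,f\times g)$, which is the moment of \cite{AK} without the Fricke sign. In that case one has both a first and a second moment, and Kowalski, Michel and VanderKam \cite{KMV} obtained a positive proportion of nonvanishing by mollification. When $g$ and $h$ are both cuspidal, \eqref{eq:recip} is a first moment. The second moment is comparable to the eighth moment of $L(\frac12,f)$ at a single level, for which no sharp bound is known.

What remains is to divide the first moment, which has size about $q$, by a bound for its largest term. This gives $q^{25/192-\epsilon}$ nonzero values from the subconvexity bound of \cite{Za2}, and we know of no better count in the literature. The recent bounds of Humphries and Yang \cite{HY} and Yang \cite{Ya} for Rankin--Selberg and standard $L$-functions are far more uniform, but they do not improve the corresponding saving for trivial central character. A bound of Burgess strength, which is described in \cite{BK} as the limit of current technology even with an optimal amplifier, would give the exponent $\frac14$. A bound of Weyl strength would give $\frac13$. To reach \eqref{eq:intro} in this way one would have to bound each central value by the eighth root of its conductor.

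Khan \cite{Kh} studied the first moment and simultaneous nonvanishing in the closely related case of $L(\frac12,f\times\Ad g)L(\frac12,f)$ with $g$ a Maass form. Feigon and Whitehouse \cite{FW} and Guan \cite{Gu} obtained nonvanishing from exact averages in a different family, where all three forms have the same varying level.

Our argument replaces the upper bound by a dimension count. If $f$ occurs in the spectral expansion of $\Phi(z)=g(z)h(qz)$, then its central value is nonzero. So the number in \eqref{eq:intro} is at least the dimension of the span of the Hecke translates $T_n\Phi$. The first $q$ Fourier coefficients of $\Phi$ vanish, and the next $q$ are those of $g$. Hence the $\ell$-th coefficient of $T_n\Phi$ is zero below the hyperbola $n\ell=q$, and just above the hyperbola it is the coefficient of $g$ at $n\ell-q$. This produces a triangular matrix of size about $\sqrt q$. The analytic work lies in showing that a positive proportion of its diagonal entries are nonzero. When $h$ is a Maass form the expansion of $\Phi$ is infinite, and we use the determinant of this matrix in place of its rank. When both forms are Maass forms the triangular structure is lost. We then estimate the Gram matrix of the translates by level reciprocity, which still doubles the exponent $\frac{25}{192}$.

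Linear independence has been used for nonvanishing before. The closest precedent is the independence of Hecke translates of the winding element, due to Merel \cite{Me}, Parent \cite{Pa} and VanderKam \cite{Va}, which concerns $L(\frac12,f)$. In the weight aspect there are recent arguments with Rankin--Cohen brackets \cite{TB} and with modular forms modulo $2$ \cite{Pr}.

We do not obtain a positive proportion, which is what one expects, and we do not improve any subconvexity bound. Remark~\ref{rem:limit} explains why $\sqrt q$ is a natural limit for the method.

\section{Statement of Results}

We first set up notation. Let $G=\SL_2(\R)$, and for $z=x+iy$ with $y>0$ put
\[
	\sigma_z=\begin{pmatrix} y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{pmatrix}.
\]
A function $\phi$ on $G$ has \emph{level $M$ and character $\chi$} if $\phi(\gamma s)=\chi(d)\phi(s)$ for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(M)$. Inner products are taken with respect to the invariant probability measure on $\Gamma_0(M)\backslash G$, so they do not depend on the choice of $M$. We write
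\[
	\phi^{[m]}(s)=\phi(\sigma_{im}s),\qquad \rho(\phi;m,y)=\int_0^1\phi(\sigma_{x+iy})e(-mx)\,dx ,
\]
where $e(x)=e^{2\pi ix}$. The function $\phi^{[m]}$ has level $Mm$. For $(n,M)=1$ the Hecke operator is
\[
	T_n\phi(s)=n^{-1/2}\sum_{ad=n}\chi(a)\sum_{b\bmod d}\phi(\sigma_{(ai+b)/d}\,s).
\]
If the character is trivial and $\ell\geq1$, then
\begin{equation}\label{eq:hecke}
	\rho(T_n\phi;\ell,y)=n^{1/2}\sum_{a\mid(n,\ell)}\frac1a\,\rho\Big(\phi;\frac{n\ell}{a^2},\frac{a^2y}{n}\Big).
\end{equation}
A holomorphic form $F$ of weight $k$ has a lift $\phi$ to $G$ with $\phi(\sigma_z)=y^{k/2}F(z)$.

By a newform we mean a normalized cuspidal newform, either holomorphic or Maass. We denote its Hecke eigenvalues by $\lambda_f(n)$ and its spectral parameter by $t_f$, where $t_f=i(k-1)/2$ if $f$ is holomorphic of weight $k$. Kim and Sarnak \cite{KS} proved that
\begin{equation}\label{eq:KS}
	|\lambda_f(p)|\leq 2p^{\theta},\qquad\theta=\tfrac7{64}.
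\end{equation}

From now on, fix newforms $g$ and $h$ whose levels divide $N$ and whose characters modulo $N$ are inverse to each other. If $g$ is holomorphic, we denote its weight by $\kappa$ and write $g(z)=\sum_{r\geq1}c(r)e(rz)$. Let $q$ be a sufficiently large prime. Let $\mathcal F(q)$ be the set of newforms with trivial character whose level is $qM$ for some $M\mid N$, and define
\begin{align*}
	\N_k(q)&=\#\{f\in\mathcal F(q): f\text{ holomorphic of weight }k,\ L(\tfrac12,f\times g\times h)\neq0\},\\
	\N(q;T)&=\#\{f\in\mathcal F(q): |t_f|\leq T,\ L(\tfrac12,f\times g\times h)\neq0\}.
\end{align*}
Finally, put
\[
	K_g(q)=\begin{cases}
		q^{1/2}&\text{if $g$ is holomorphic, $\kappa\geq2$, and $g$ does not have CM},\\
		q^{1/3}(\log q)^{-3}&\text{for all other holomorphic $g$},\\
		q^{25/96}(\log q)^{-1}&\text{if $g$ is a Maass form}.
	\end{cases}
\]
Implied constants, and the meaning of ``sufficiently large,'' may depend on $g$, $h$, $N$, $k$ and $\epsilon$.

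\begin{theorem}\label{thm:main}
With this notation the following hold.
\begin{enumerate}
\item If $g$ and $h$ are holomorphic of weights $\kappa$ and $\mu$, and $k\geq\kappa+\mu$ is even, then
\[
	\N_k(q)\gg K_g(q).
\]
\item For arbitrary $g$ and $h$ and every $\epsilon>0$,
\[
	\N(q;q^\epsilon)\gg K_g(q).
\]
\end{enumerate}
\end{theorem}

The roles of $g$ and $h$ may be exchanged. Some condition on $k$ is needed in (1), since for $N=1$ and $|\kappa-\mu|<k<\kappa+\mu$ every root number is $-1$. Taking $h=\bar g$ and factoring the $L$-function gives the following.

\begin{corollary}
Let $g$ be a holomorphic newform of weight $\kappa\geq2$ without CM, and let $k\geq2\kappa$ be even. Then there are $\gg\sqrt q$ forms $f\in\mathcal F(q)$ of weight $k$ for which $L(\frac12,f)$ and $L(\frac12,f\times\Ad g)$ are both nonzero.
\end{corollary}

We now deduce the theorem from the results of the later sections.

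\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $g$ is holomorphic. Let $K$ be the number of admissible integers, as defined at the start of Section~\ref{sec:cusp}. By Proposition~\ref{prop:count} we have $K\gg K_g(q)$.

In the situation of (1), Proposition~\ref{prop:hol} gives a product form $\Phi$, holomorphic of weight $k$ and level $Nq$, with $K$ linearly independent Hecke translates. These translates lie in the span of the isotypic components $\Phi_f$, so at least $K$ components are nonzero. Only $O(1)$ newforms of weight $k$ have level dividing $N$. Lemma~\ref{lem:period} now gives $\N_k(q)\geq K-O(1)$.

For (2) we may assume that $\epsilon<\frac1{10}$. Proposition~\ref{prop:approx} attaches to a function $\Phi=uv^{[q]}$ a space $V$ with
\[
	\dim V\leq \N(q;q^\epsilon)+O(q^{2\epsilon}).
\]
For suitable $u$ and $v$ we have $\dim V\gg K_g(q)$. This is Proposition~\ref{prop:mixed} if $g$ is holomorphic, and Proposition~\ref{prop:gram} otherwise.
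\end{proof}

\section{Periods and the spectral decomposition}

In this section we bound the span of the Hecke translates of a product in terms of the number of nonzero central values.

Let $\pi_g$ be the unitary automorphic representation of $\GL_2$ over $\Q$ generated by $g$. Let $\mathcal V_g$ be the space of functions on $G$ obtained by restricting the smooth vectors of $\pi_g$ of level $N$, and define $\mathcal V_h$ in the same way. These spaces are stable under left-invariant differential operators. By cuspidality all their elements are bounded. A \emph{product form} is a finite sum of functions $uv^{[q]}$ with $u\in\mathcal V_g$ and $v\in\mathcal V_h$. It has level $Nq$ and trivial character.

The space $L^2(\Gamma_0(Nq)\backslash G)$ is the orthogonal sum of the following $G$-invariant subspaces.
\begin{itemize}
\item The constant functions.
\item An isotypic space for each newform $f$ of trivial character and level dividing $Nq$. On it $T_n$ acts by $\lambda_f(n)$. We write $\Phi_f$ for the projection of $\Phi$ to this space.
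\item A direct integral over $t\geq0$ of Eisenstein series, for each primitive character $\psi$ with $\operatorname{cond}(\psi)^2\mid N$. On it $T_n$ acts by
\begin{equation}\label{eq:eis}
	\lambda_{\psi,t}(n)=\sum_{ab=n}\psi(a)\bar\psi(b)(a/b)^{it}.
\end{equation}
\end{itemize}
The Casimir operator $\Omega$ acts by $\frac14+t^2$, where $t$ is the spectral parameter.

\begin{lemma}\label{lem:period}
If $\Phi$ is a product form and $\Phi_f\neq0$, then $L(\frac12,f\times g\times h)\neq0$.
\end{lemma}

\begin{proof}
We use one direction of Jacquet's conjecture, proved by Harris and Kudla \cite{HK}. Let $\pi_1,\pi_2,\pi_3$ be cuspidal representations of $\GL_2$ whose central characters have trivial product. If $\int\phi_1\phi_2\phi_3\neq0$ for some $\phi_i\in\pi_i$, the integral being over the adelic quotient modulo the center, then $L(\frac12,\pi_1\times\pi_2\times\pi_3)\neq0$.

If $\Phi_f\neq0$, then $\langle uv^{[q]},\phi\rangle\neq0$ for some $u$, $v$ and some smooth vector $\phi$ of $\pi_f$. The function $v^{[q]}$ comes from a translate of $v$ in $\pi_h$, and $\bar\phi$ belongs to $\pi_f$ because $f$ has trivial character. By strong approximation, the inner product is an integral of the required kind.
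\end{proof}

Fix a basis of the Lie algebra of $G$. Let $\Sob(\phi)^2=\sum_X\|X\phi\|^2$, where $X$ runs over the monomials of degree at most $2$ in this basis. For $\phi$ of level $Nq$ we have
\begin{equation}\label{eq:sobolev}
	\rho(\phi;m,y)\ll q^3\Sob(\phi)\qquad(q^{-1}\leq y\leq1).
\end{equation}
To see this, let $0\leq x\leq1$ and apply the Sobolev inequality on $\sigma_{x+iy}B$, where $B$ is a fixed ball about the identity in the three-dimensional group $G$. Any $\gamma\in\Gamma_0(Nq)$ which identifies two points of $\sigma_{x+iy}B$ has entries $O(q)$. So this set covers each point of the quotient $O(q^4)$ times, and the quotient has volume $O(q)$.

\begin{proposition}\label{prop:approx}
Fix $u\in\mathcal V_g$ and $v\in\mathcal V_h$, and let $\Phi=uv^{[q]}$ and $T=q^\epsilon$. There is a space $V$ of functions of level $Nq$ with
\[
	\dim V\leq\N(q;T)+O(T^2)
\]
and with the following property. For each $n\leq q$ coprime to $Nq$ there is a $\phi_n\in V$ such that
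\begin{equation}\label{eq:approx}
	\Sob(T_n\Phi-\phi_n)\ll_A q^{-A}\qquad\text{for every }A>0.
\end{equation}
\end{proposition}

\begin{proof}
An operator that commutes with $G$ and has $L^2$-norm at most $C$ also has norm at most $C$ with respect to $\Sob$. This applies to spectral projections and multipliers, and to $T_n$, whose norm is trivially $O(q)$.

Left-invariant differential operators commute with $v\mapsto v^{[q]}$. Hence $\Sob(\Omega^j\Phi)\ll_j1$ uniformly in $q$. The projection of $\Phi$ to the part of the spectrum with $|t|>T$ therefore has $\Sob$-norm $O_j(T^{-2j})$ for every $j$, and it may be discarded.

Let $\Phi_\psi$ be the projection of $\Phi$ to the Eisenstein series with character $\psi$ and $t\leq T$. Put $D=\lceil e^2T\log q\rceil$. For $0\le t\leq T$, each term $(a/b)^{it}$ in \eqref{eq:eis} differs from its Taylor polynomial of degree $D-1$ in $t$ by at most
\[
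	(T\log q)^D/D!\leq e^{-D}.
\]
So, up to an acceptable error, $T_n\Phi_\psi$ is a linear combination of the functions $t^m\Phi_\psi$ with $0\leq m<D$. Here $t^m$ denotes the spectral multiplier.

Let $V$ be spanned by these $O(D)$ functions, the constants, and the $\Phi_f$ with $|t_f|\leq T$. Then \eqref{eq:approx} holds. By Weyl's law and the dimension formula, there are $O(T^2)$ newforms with level dividing $N$ and $|t_f|\leq T$. The bound for $\dim V$ follows from Lemma~\ref{lem:period}.
\end{proof}

\section{Calculations with the Hecke operators at the cusp}\label{sec:cusp}

Here we produce independent Hecke translates when $g$ is holomorphic. Call a positive integer $n$ \emph{admissible} if $(n,Nq)=1$ and there is an integer $r$ with
\begin{equation}\label{eq:adm}
	1\leq r\leq\min(q/n,\,q^{3/4}),\qquad n\mid q+r,\qquad c(r)\neq0.
\end{equation}
Let $n_1<\dots<n_K$ be the admissible integers; they are all at most $q$. For each $j$ choose $r_j$ as in \eqref{eq:adm}, and put $\ell_j=(q+r_j)/n_j$.

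\begin{lemma}\label{lem:triangular}
Let $\Phi$ have level $Nq$ and trivial character, and suppose that
\begin{equation}\label{eq:gap}
	\rho(\Phi;m,y)=0\qquad\text{for all }m\leq q\text{ and }y>0.
\end{equation}
Then the $K\times K$ matrix $\mathcal M$ with entries $\mathcal M_{ij}=\rho(T_{n_i}\Phi;\ell_j,n_j/q)$ is triangular, and
\[
	\mathcal M_{jj}=n_j^{1/2}\rho(\Phi;q+r_j,1/q).
\]
\end{lemma}

\begin{proof}
We have $\ell_j>q/n_j\geq r_j$. So for $i<j$,
\[
	n_i\ell_j\leq(n_j-1)\ell_j=q+r_j-\ell_j<q,
\]
and every term of \eqref{eq:hecke} vanishes. For $i=j$ we have $n_j\ell_j=q+r_j\leq2q$, and only the term $a=1$ survives.
\end{proof}

\begin{proposition}\label{prop:hol}
Suppose that $h$ is holomorphic of weight $\mu$, and let $k=\kappa+\mu+2\nu$ with $\nu\geq0$. There is a product form $\Phi$, which is the lift of a holomorphic cusp form of weight $k$, such that $T_{n_1}\Phi,\dots,T_{n_K}\Phi$ are linearly independent.
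\end{proposition}

Since the characters of $g$ and $h$ are inverse, $\kappa+\mu$ is even. Thus every even $k\geq\kappa+\mu$ has this shape.

\begin{proof}
Let $h_q(z)=h(qz)$ and $\partial=\frac1{2\pi i}\frac d{dz}$. Consider the Rankin--Cohen bracket
\[
	F=\sum_{i=0}^{\nu}(-1)^i\binom{\nu+\kappa-1}{\nu-i}\binom{\nu+\mu-1}{i}\,\partial^ig\cdot\partial^{\nu-i}h_q .
\]
It is a cusp form of weight $k$ on $\Gamma_0(Nq)$. The expression is unchanged if the derivatives are replaced by Maass raising operators (see \cite[\S5.2]{Zag}), so the lift $\Phi$ of $F$ is a product form.

The Fourier expansion of $g$ starts at $1$ and that of $h_q$ starts at $q$. Hence \eqref{eq:gap} holds. For $1\leq r\leq q^{3/4}$ only the first coefficient of $h$ contributes to the $(q+r)$-th coefficient of $F$, which is therefore
\[
	c(r)\,q^\nu\left(\binom{\nu+\kappa-1}{\nu}+O(q^{-1/4})\right).
\]
This is nonzero for $r=r_j$. So the matrix of Lemma~\ref{lem:triangular} is invertible.
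\end{proof}

\begin{proposition}\label{prop:mixed}
Let $h$ be arbitrary. There are $u\in\mathcal V_g$ and $v\in\mathcal V_h$, independent of $q$, for which the space $V$ of Proposition~\ref{prop:approx} has dimension at least $K/2$.
\end{proposition}

\begin{proof}
Let $u$ be the lift of $g$. Fix $W\in C_c^\infty(0,\infty)$ with $W(1)=1$. The Kirillov model of the archimedean component of $\pi_h$ contains $C_c^\infty(\R^\times)$. Hence there is a $v\in\mathcal V_h$ with
\[
	v(\sigma_{x+iy})=\sum_{m\geq1}\frac{\lambda_h(m)}{\sqrt m}W(my)e(mx).
\]
(Vectors are chosen in the same way in \cite{BH}.) Then $\Phi=uv^{[q]}$ satisfies \eqref{eq:gap}, and
\[
	\rho(\Phi;q+r,1/q)=q^{-\kappa/2}c(r)e^{-2\pi r/q}\qquad(1\leq r\leq q).
\]
Each $c(r_j)$ is a nonzero algebraic integer in a fixed number field. Its conjugates are coefficients of newforms of weight $\kappa$, so they are $O(q^\kappa)$. Since its norm has absolute value at least $1$, we get $|\mathcal M_{jj}|\geq q^{-B}$ with $B$ depending only on $g$. By Lemma~\ref{lem:triangular},
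\begin{equation}\label{eq:det}
	|\det\mathcal M|\geq q^{-BK}.
\end{equation}

As $\Phi$ is bounded, the entries of $\mathcal M$ are $O(q)$. Also $K\leq q$, so every singular value of $\mathcal M$ is at most $q^3$. The matrix $\mathcal M'$ with entries $\rho(\phi_{n_i};\ell_j,n_j/q)$ has rank at most $\dim V$. By \eqref{eq:sobolev} and \eqref{eq:approx}, the operator norm of $\mathcal M-\mathcal M'$ is at most $q^{-2B-8}$. If $\dim V<K/2$, then more than $K/2$ singular values of $\mathcal M$ are at most $q^{-2B-8}$, and
\[
	|\det\mathcal M|\leq q^{3K}q^{-(B+4)K}=q^{-(B+1)K}.
\]
This contradicts \eqref{eq:det}.
\end{proof}

\begin{remark}\label{rem:limit}
The $\ell_j$ are distinct and $n_j\ell_j\leq2q$, so $K\ll\sqrt q$. Moreover, no argument that is equally valid modulo $2$ can give a larger exponent. Indeed, take $g=h=\Delta$. Then
\[
	\Delta(z)\Delta(qz)\equiv\sum_{a,b\geq1\text{ odd}}e\big((a^2+qb^2)z\big)\pmod 2 .
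\]
The right side is a combination of binary theta series of discriminants $-4q$, $-16q$ and $-64q$. The same is true of its weight one Hecke translates of index coprime to $2q$. The classical Hecke operators of these indices in weights $1$ and $24$ agree modulo $2$. So the reductions of all such translates of $\Delta(z)\Delta(qz)$ span a space of dimension $O(\sqrt q\log q)$.
\end{remark}

\section{Nonzero coefficients close to a hyperbola}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:count}
If $g$ is holomorphic, the number $K$ of admissible integers satisfies $K\gg K_g(q)$.
\end{proposition}

We will use three known results. The first is due to Serre \cite[Th\'eor\`eme~15]{Se}. If $\kappa\geq2$ and $g$ does not have CM, then for every $\delta>0$ there are $O(x(\log x)^{-3/2+\delta})$ primes $p\leq x$ with $c(p)=0$. Let $\mathcal D$ consist of these primes together with the squares of all primes. By partial summation,
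\begin{equation}\label{eq:serre}
	\sum_{d\in\mathcal D,\ d>y}\frac1d\ll(\log y)^{-0.49}.
\end{equation}
By multiplicativity, $c(r)\neq0$ whenever $r$ has no divisor in $\mathcal D$.

The second concerns Hooley's function $\Delta_H(m)=\max_{w>0}\#\{d\mid m:w<d\leq ew\}$. Nair and Tenenbaum \cite[Theorem~2]{NT} show that for fixed $t\geq1$ and $\delta>0$,
\begin{equation}\label{eq:NT}
	\sum_{x<m\leq x+y}\Delta_H(m)^t\ll y(\log x)^{2^t-t-1+\delta}\qquad(x^\delta\leq y\leq x).
\end{equation}

The third is van der Corput's estimate (see \cite[Chapter~2]{Kr}). If $|F''|\asymp\lambda\leq1$ on an interval $I$, then
\begin{equation}\label{eq:vdc}
	\sum_{m\in I}\big(\{F(m)\}-\tfrac12\big)\ll|I|\lambda^{1/3}+\lambda^{-1/2}.
\end{equation}

Put $X=\sqrt q$, and let $\mathcal H$ be the set of integer pairs $(n,\ell)$ with
\[
	X/2<n\leq X,\qquad q<n\ell\leq q+X .
\]

\begin{lemma}\label{lem:lattice}
Let $D\leq q^{1/4}$. For any $a$ and $b$, the number of $(n,\ell)\in\mathcal H$ with $n\equiv a$ and $\ell\equiv b\pmod D$ is
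\[
	\frac{X\log2}{D^2}+O(q^{1/3}).
\]
\end{lemma}

\begin{proof}
The number in question is
\[
	\sum_{\substack{X/2<n\leq X\\ n\equiv a\,(D)}}\left(\left\lfloor\frac{(q+X)/n-b}{D}\right\rfloor-\left\lfloor\frac{q/n-b}{D}\right\rfloor\right).
\]
Without the integer parts, the sum equals $X D^{-2}\log 2+O(1)$. Write $n=a+Dm$. The remainder is a difference of two sums of the shape \eqref{eq:vdc}, with
\[
	F(m)=\frac1D\Big(\frac{x}{a+Dm}-b\Big),\qquad x\in\{q,\,q+X\}.
\]
Here $|I|\leq X/D$ and $F''\asymp D/X$. Both sums are therefore $O(X^{2/3})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Suppose first that $\kappa\geq2$ and that $g$ does not have CM. By \eqref{eq:serre} we can fix a multiple $M$ of $N$ such that
\[
	\sum_{d\in\mathcal D,\ (d,M)=1}\frac1d\leq\frac12 .
\]
Let $\mathcal H'$ consist of the pairs in $\mathcal H$ with $n\equiv1$ and $\ell\equiv q+1\pmod M$. For such a pair put $r=n\ell-q$. Then $r\equiv1\pmod M$ and $(n,Nq)=1$, and
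\[
	1\leq r\leq X\leq\min(q/n,q^{3/4}).
\]
So $n$ is admissible unless $r$ is divisible by some $d\in\mathcal D$ coprime to $M$. By Lemma~\ref{lem:lattice},
\[
	|\mathcal H'|=Y+O(q^{1/3}),\qquad Y=XM^{-2}\log 2.
\]

Let $d\leq q^{1/20}$ be coprime to $M$. It is also coprime to $q$, so the congruence $n\ell\equiv q\pmod d$ has $\varphi(d)$ solutions. Lemma~\ref{lem:lattice} with $D=Md$ shows that at most $Y/d+O(dq^{1/3})$ pairs in $\mathcal H'$ have $d\mid r$. Summing over $d\in\mathcal D$ with $d\le q^{1/20}$, we lose at most $\frac12Y+O(q^{13/30})$ pairs.

For the larger $d$, let $\mathcal E$ be the set of $r\leq X$ having a divisor $d\in\mathcal D$ with $d>q^{1/20}$. By \eqref{eq:serre} we have $|\mathcal E|\ll X(\log q)^{-0.49}$. A given $r$ comes from at most $\Delta_H(q+r)$ pairs. We take $t=\frac{11}{10}$ in \eqref{eq:NT}, for which $2^t-t-1<0.044$. H\"older's inequality gives
\[
	\sum_{r\in\mathcal E}\Delta_H(q+r)\ll\big(X(\log q)^{-0.49}\big)^{\frac1{11}}\big(X(\log q)^{0.044}\big)^{\frac{10}{11}}=X(\log q)^{-\frac1{220}} .
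\]
Thus at least $(\frac12-o(1))Y$ pairs remain. Since $n>X/2$, each $n$ belongs to at most two pairs. Hence $K\gg\sqrt q$.

Now let $g$ be any holomorphic newform. We have $|\lambda_g(p)|\leq2$ by Deligne and Deligne--Serre, and $\sum_{p\leq x}|\lambda_g(p)|^2\sim x/\log x$ by the prime number theorem for $L(s,g\times\bar g)$. So for large $x$ there are $\gg x/\log x$ primes in $(x,2x]$ with $c(p)\neq0$. Put
\[
	P=(q/16)^{1/3}\log q,\qquad Q=P(\log q)^{-3}.
\]
Let $\mathcal A_1$ and $\mathcal A_2$ be the sets of such primes in $(P,2P]$ and $(2P,4P]$. Let $n\in(Q,2Q]$ be prime. Since $16P^2Q=q$, the prime $n$ is admissible as soon as
\[
	p_1p_2\equiv-q\pmod n\qquad\text{for some }p_i\in\mathcal A_i,
\]
for then $r=p_1p_2$ satisfies \eqref{eq:adm}. Write $S_i(\psi)=\sum_{p\in\mathcal A_i}\psi(p)$. If the congruence has no solution, orthogonality of characters gives
\[
	\sum_{\substack{\psi\bmod n\\ \psi\neq\psi_0}}|S_1(\psi)S_2(\psi)|\geq|\mathcal A_1||\mathcal A_2|\gg\frac{P^2}{(\log q)^2}.
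\]
By Cauchy--Schwarz and the large sieve \cite[Theorem~7.13]{IK}, the sum of the left side over all primes $n\in(Q,2Q]$ is $O((Q^2+P)P/\log q)$. So the number of primes $n$ with no solution is
\[
	\ll Q^2P^{-1}\log q=Q(\log q)^{-2}.
\]
Almost all primes in $(Q,2Q]$ are therefore admissible, and $K\gg Q/\log q\gg q^{1/3}(\log q)^{-3}$.
\end{proof}

\section{Reciprocity for \texorpdfstring{$\langle T_p\Phi,T_{p'}\Phi\rangle$}{the Gram matrix}}

It remains to treat the case in which $g$ is a Maass form. The following result holds for every pair $g,h$.

\begin{proposition}\label{prop:gram}
Let $u\in\mathcal V_g$ and $v\in\mathcal V_h$ be fixed unit vectors. Then the space $V$ of Proposition~\ref{prop:approx} has dimension $\gg q^{25/96}(\log q)^{-1}$.
\end{proposition}

Let $\phi$ and $\phi'$ have level prime to $p$ and trivial character. The group $\SL_2(\Z/p\Z)$ permutes the $p+1$ terms in the definition of $T_p\phi$ doubly transitively. It follows that
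\begin{align}
	\langle T_p\phi,\phi'\rangle&=\frac{p+1}{\sqrt p}\langle\phi^{[p]},\phi'\rangle,\label{eq:one}\\
	\|T_p\phi\|^2&=\Big(1+\frac1p\Big)\|\phi\|^2+(p+1)\langle\phi^{[p^2]},\phi\rangle.\label{eq:two}
\end{align}
If $\phi$ and $\phi'$ have the same nontrivial character, these identities hold with a factor of modulus one in front of the last inner product.

The next lemma is level reciprocity in the period form of \cite{Ve,MV,Za1}, followed by a trivial estimate of the dual side.

\begin{lemma}\label{lem:recip}
Let $\Phi=uv^{[q]}$. Uniformly for $m$ and $m'$ coprime to $q$,
\[
	\langle\Phi^{[m]},\Phi^{[m']}\rangle=\langle u^{[m]},u^{[m']}\rangle\langle v^{[m]},v^{[m']}\rangle+O(q^{\theta-1/2}).
\]
\end{lemma}

\begin{proof}
The functions $U_1=u^{[m]}\overline{u^{[m']}}$ and $U_2=\overline{v^{[m]}}v^{[m']}$ have level $Nmm'$ and trivial character. They are bounded independently of $m$ and $m'$. Regrouping the four factors and applying \eqref{eq:one} at the prime $q$, we get
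\[
	\langle\Phi^{[m]},\Phi^{[m']}\rangle=\langle U_1,U_2^{[q]}\rangle=\frac{\sqrt q}{q+1}\langle U_1,T_qU_2\rangle .
\]
The operator $T_q$ multiplies constants by $(q+1)/\sqrt q$, and this gives the main term. On the orthogonal complement of the constants it has norm at most $2q^\theta$ by \eqref{eq:KS}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gram}]
Let $P=q^{(1-2\theta)/3}=q^{25/96}$, and let $J\asymp P/\log q$ be the number of primes in $(P,2P]$. For distinct primes $p,p'$ in this interval, \eqref{eq:KS}, \eqref{eq:one} and \eqref{eq:two} give
\[
	\langle u^{[p]},u^{[p']}\rangle\ll P^{2\theta-1},\qquad\langle u^{[p^2]},u\rangle\ll P^{2\theta-1},
\]
and likewise for $v$. We now apply \eqref{eq:one} twice to $\Phi$ if $p\neq p'$, and \eqref{eq:two} if $p=p'$. By Lemma~\ref{lem:recip},
\[
	\langle T_p\Phi,T_{p'}\Phi\rangle=\delta_{p=p'}+O\big(P^{4\theta-1}+Pq^{\theta-1/2}\big)=\delta_{p=p'}+O(P^{-1/2}).
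\]

A matrix this close to the identity has nearly full rank (cf.\ \cite{Al}). Precisely, the eigenvalues $\xi_1,\dots,\xi_J$ of this Gram matrix satisfy
\[
	\sum_{j}(\xi_j-1)^2\ll J^2/P=o(J).
\]
So there is a subspace $E\subset\C^J$ of dimension at least $J/2$ on which
\[
	\Big\|\sum_px_pT_p\Phi\Big\|\geq\tfrac12\|x\|.
\]
Let $\phi_p\in V$ be as in \eqref{eq:approx}. Then $\|\sum_px_p(T_p\Phi-\phi_p)\|\leq\frac14\|x\|$ for all $x$. Hence the map $x\mapsto\sum_px_p\phi_p$ is injective on $E$, and $\dim V\geq J/2$.
\end{proof}

\end{document}
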